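\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Differences of twisted badly approximable sets]{Differences of twisted badly approximable sets on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems of Davenport--Schmidt type say that several bad approximability conditions can hold together on a manifold. We ask which of them can hold while the others fail, and answer this for twisted approximation with equal weights by finitely many badly approximable matrices. The only obstruction is algebraic: the group generated by one matrix may be covered by the groups generated by the others. Without this obstruction, any prescribed pattern occurs on a set of full Hausdorff dimension in every non-degenerate manifold. In particular, the badly approximable targets on any non-degenerate curve determine the matrix up to integral equivalence.
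\end{abstract}

\maketitle

\section{Introduction}

Let $\Theta$ be a real $n\times m$ matrix. Write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the distance to the nearest integer vector. The set of \emph{twisted badly approximable} points is
$$
\Bad_\Theta=\Big\{x\in\R^n:\ \inf_{q\in\Z^m\setminus\{0\}}|q|^{m/n}\,\|\Theta q-x\|>0\Big\},
$$
and $\Theta$ is called \emph{badly approximable} if $0\in\Bad_\Theta$. For $m=n=1$ these sets go back to Khintchine \cite{Kh}, who showed that they are never empty. They are winning for Schmidt's game, by Tseng \cite{T} for numbers and by Moshchevitin \cite{Mo} and Einsiedler and Tseng \cite{ET} for matrices. When $\Theta$ is badly approximable they have measure zero, by Kurzweil's theorem \cite{Ku}.

Davenport \cite{Da} began the study of badly approximable points whose coordinates are functionally related. His problem, together with Schmidt's conjecture, led to intersection theorems by Badziahin, Pollington and Velani \cite{BPV} and Beresnevich \cite{Be}, and recently by Wu \cite{Wu} and Datta and Shao \cite{DS}. The twisted version is due to Bengoechea, Moshchevitin and Stepanova \cite{BMS}. For badly approximable $\Theta$ they proved that $\Bad_\Theta$ and its weighted analogues are winning on curves, so that intersections of such sets have full dimension on manifolds. Dyakova \cite{Dy} showed that winning on lines can fail for other $\Theta$. Beresnevich, Simmons and Velani \cite{BSV} obtained absolute winning for badly approximable $\Theta$ and developed the measure theory on manifolds.

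These theorems show that bad approximability conditions are compatible. They do not say whether the conditions are independent, or even whether two matrices give different sets. The usual soft arguments do not apply to a difference $\Bad_\Theta\setminus\Bad_\Psi$: the first set is null, and the complement of the second is not winning. The closest result known to us is that of Hatefi and Simmons \cite{HS}, where the target is fixed and the number varies. They proved that the real numbers which are badly approximable for a given non-integral target, but not for the target $0$, form a set of full dimension.

In this note we find all the implications among finitely many twisted conditions attached to badly approximable matrices, on every non-degenerate manifold.

\section{Statement and discussion of results}

A $C^1$ curve $f:I\to\R^n$, with $I$ a compact interval, is \emph{non-degenerate} if $u(f'(s))$ has only finitely many zeros for every non-zero linear form $u$. A $C^1$ submanifold of $\R^n$ is \emph{non-degenerate} if some non-empty open part of it has a $C^1$ foliation by non-degenerate curves.

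Every connected analytic manifold not contained in an affine hyperplane is non-degenerate. Indeed, by the fibering lemma \cite[Section 2.1]{Be} it contains an analytic curve that lies in no hyperplane, and in a chart the small translates of a regular arc of this curve foliate an open set.

Put $\Gamma_\Theta=\Theta\Z^m+\Z^n\subset\R^n$.

\begin{definition}
Let $\Psi,\Theta_1,\dots,\Theta_J$ be matrices with $n$ rows. We say that $\Psi$ is \emph{covered} by $\Theta_1,\dots,\Theta_J$ if $\Gamma_\Psi$ is contained in the union of those $\Gamma_{\Theta_j}$ for which $\Theta_j$ has the same number of columns as $\Psi$.
\end{definition}

\begin{theorem}\label{main}
Let $\Theta_1,\dots,\Theta_J$ and $\Psi_1,\dots,\Psi_K$ be badly approximable matrices with $n$ rows and any numbers of columns.

{\rm (i)} If $\Psi_i$ is covered by $\Theta_1,\dots,\Theta_J$, then $\bigcap_j\Bad_{\Theta_j}\subset\Bad_{\Psi_i}$.

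{\rm (ii)} If no $\Psi_i$ is covered by $\Theta_1,\dots,\Theta_J$, then for every non-degenerate manifold $\M\subset\R^n$
$$
\dim\Big(\M\cap\bigcap_{j=1}^J\Bad_{\Theta_j}\setminus\bigcup_{i=1}^K\Bad_{\Psi_i}\Big)=\dim\M .
$$
\end{theorem}

Thus every Boolean combination of these sets is either empty or of full dimension on every non-degenerate manifold. No Diophantine condition linking the matrices is assumed. Taking $J=K=1$ in both orders gives the following rigidity statement.

\begin{coro}
Let $\Theta$ and $\Psi$ be badly approximable matrices with $n$ rows, and let $\M\subset\R^n$ be non-degenerate. Suppose that $\Bad_\Theta\cap\M$ and $\Bad_\Psi\cap\M$ agree outside a set of dimension less than $\dim\M$. Then both matrices have the same number $m$ of columns, and $\Psi=\Theta P+B$ with $P\in\mathrm{GL}_m(\Z)$ and $B$ integral.
\end{coro}

Some relations involve more than two sets. Let $(\alpha,\beta)$ be a badly approximable $1\times2$ matrix. As $\Z^2$ is the union of its three subgroups of index $2$, part (i) gives
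$$
\Bad_{(2\alpha,\beta)}\cap\Bad_{(\alpha,2\beta)}\cap\Bad_{(\alpha+\beta,\alpha-\beta)}=\Bad_{(\alpha,\beta)}.
$$
By part (ii), the intersection of any two sets on the left exceeds the set on the right by a set of dimension $1$.

Davenport imposed his conditions on the values of different functions. In that setting there is no obstruction, even if the matrices coincide.

\begin{theorem}\label{maps}
For $1\le j\le r$ let $\Theta_j$ be a badly approximable $n_j\times m_j$ matrix. Let $\M\subset\R^{n_1}\times\dots\times\R^{n_r}$ be non-degenerate and let $S\subset\{1,\dots,r\}$. Then the points $(x_1,\dots,x_r)\in\M$ such that $x_j\in\Bad_{\Theta_j}$ exactly when $j\in S$ form a set of dimension $\dim\M$.
\end{theorem}

For instance, if $\theta$ is a badly approximable number, one may prescribe which of $x,x^2,\dots,x^r$ lie in $\Bad_\theta$.

Our non-degeneracy condition is stronger than the one in \cite{BMS}, which admits straight lines. Some strengthening is needed. For badly approximable $\theta$, the matrix $\Psi=\mathrm{diag}(\theta,\theta)$ is badly approximable, and the whole line $\{(x,x+\frac12)\}$ lies in $\Bad_\Psi$.

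The results fall short of the generality of \cite{BMS} in two ways: the weights are equal and the families are finite. We do not settle the case of unequal weights or of countable families, nor that of matrices which are not badly approximable.

Section 3 contains the proof of Theorem \ref{main}(i) and three elementary facts. Theorems \ref{main}(ii) and \ref{maps} are proved together in Section 4, which begins with an outline.

\section{Proof of Theorem \ref{main}(i) and auxiliary facts}

\subsection{Covered matrices}
Let $\Psi$ be covered and have $m$ columns. For each $\Theta_j$ with $m$ columns, put $H_j=\{q\in\Z^m:\Psi q\in\Gamma_{\Theta_j}\}$. These subgroups cover $\Z^m$. As the matrices are badly approximable, the congruence $\Psi q\equiv\Theta_jq' \pmod{\Z^n}$ defines an injective homomorphism $q\mapsto q'$ from $H_j$ to $\Z^m$. Hence $|q'|\ll|q|$. If $x\in\bigcap_j\Bad_{\Theta_j}$ and $0\ne q\in H_j$, then
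$$
\|\Psi q-x\|=\|\Theta_jq'-x\|\gg|q'|^{-m/n}\gg|q|^{-m/n}.
$$
So $x\in\Bad_\Psi$. \qed

\subsection{Lattices}
Let $\Theta_0,\dots,\Theta_J$ be badly approximable, with $\Theta_j$ of size $n_j\times m_j$. Put
$$
\mu_j=n_j/m_j,\qquad \mu=\min_j\mu_j,\qquad \kappa=\max(1,\mu_0,\dots,\mu_J).
$$
Let $E_j=E_j^+\oplus E_j^-$, where $E_j^+=\R^{n_j}$ and $E_j^-=\R^{m_j}$, and define
$$
\Lambda_j=\{(\Theta_jq+p,\,q):\ p\in\Z^{n_j},\ q\in\Z^{m_j}\},\qquad a_t(x,y)=(e^tx,\,e^{-\mu_jt}y).
$$
The direct sums over $j$ are denoted by $E$, $E^\pm$ and $\Lambda$. The component of $z\in E$ in $E_j$ is $z_j$. We also write $|\cdot|$ for operator norms.

The flow $a_t$ has determinant $1$ on each $E_j$. Bad approximability gives a $\rho>0$ such that
\begin{equation}\label{rho}
|a_t\lambda|\ge\rho\qquad(t\ge0,\ \lambda\in\Lambda\setminus\{0\}).
\end{equation}
For $z$ in $E$ or in $E_j$, put
$$
\delta_j(z,t)=\min_{\lambda\in\Lambda_j}|a_t(z_j-\lambda)|.
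$$
Clearly
\begin{equation}\label{lip}
\delta_j(z,t')\ge e^{-\kappa|t-t'|}\delta_j(z,t),\qquad|\delta_j(z,t)-\delta_j(z',t)|\le|a_t(z-z')|.
\end{equation}
The first fact is the inhomogeneous Dani correspondence of Kleinbock \cite{Kl}.

\medskip
\noindent\textbf{Fact 1.} \emph{A point $x\in\R^{n_j}\setminus\Z^{n_j}$ lies in $\Bad_{\Theta_j}$ if and only if $\inf_{t\ge0}\delta_j(x,t)>0$.}

\begin{proof}
Suppose that $\delta_j(x,t)\ge c$ for all $t\ge0$, where $0<c\le1$. Given $q\ne0$, choose $t$ with $e^{-\mu_jt}|q|=c/2$. Then $\|\Theta_jq-x\|\ge ce^{-t}\gg|q|^{-1/\mu_j}$. Conversely, if $\delta_j(x,t)<\varepsilon<\|x\|$ for some $t\ge0$, then some $q\neq0$ satisfies $|q|^{1/\mu_j}\|\Theta_jq-x\|<\varepsilon^{1+1/\mu_j}$.
\end{proof}

\subsection{Avoiding lattice points}
The next two facts are versions of the argument in \cite[Section 3]{BMS}.

\medskip
\noindent\textbf{Fact 2.} \emph{Let $\Delta$ be a lattice in $E_j$ with no non-zero vector shorter than $\rho$. Let $B$ be a compact interval and let $\Phi:B\to E_j$ satisfy
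$$
\alpha|s-s'|\le|B|\cdot|\Phi(s)-\Phi(s')|\le b|s-s'|,
$$
where $\alpha>0$. Cut $B$ into $R$ equal closed intervals. At most $C$ of them contain a point $s$ with $\mathrm{dist}(\Phi(s),\Delta)<\alpha/R$, where $C$ depends only on $\rho$, $b$ and $\dim E$.}

\begin{proof}
The relevant lattice points lie in a ball of radius $2b$, so their number is bounded. Each is within $\alpha/R$ of $\Phi(s)$ only for $s$ in a set of diameter at most $2|B|/R$. Such a set meets at most four of the intervals.
\end{proof}

Now let $L=\bigoplus L_j$, where $L_j$ is a lattice in $E_j$, and suppose that
\begin{equation}\label{rhoL}
|a_\tau l|\ge\rho\qquad(\tau\in\R,\ l\in L\setminus\{0\}).
\end{equation}
Define $d_j(z,\tau)$ like $\delta_j(z,\tau)$, with $L_j$ in place of $\Lambda_j$. It also satisfies \eqref{lip}.

\medskip
\noindent\textbf{Fact 3.} \emph{Let $0<a\le b$. There are $R_0\ge2$ and $c_0>0$, depending only on $a$, $b$, $\rho$ and $\dim E$, with the following property. Let $\xi\in E^+$, $\tau_0\in\R$ and $\tau_k=\tau_0+k\log R_0$. For each $k\ge0$ let $Y_k\subset E$ have at most two elements. Then some $y\in[0,e^{-\tau_0}]$ satisfies
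$$
d_j(z+y\xi,\tau_k)\ge c_0
$$
for all $k\geq 0$, all $z\in Y_k$ and all $j$ with $a\le|\xi_j|\le b$.}

\begin{proof}
Take an integer $R_0>2(J+1)C$ and put $c_0=a/R_0$. On an interval of length $e^{-\tau_k}$, apply Fact 2 to the maps $y\mapsto a_{\tau_k}(z+y\xi)_j$ and the lattices $a_{\tau_k}L_j$. The inequalities with index $k$ hold throughout some subinterval of length $e^{-\tau_{k+1}}$. Let $y$ be the common point of these nested intervals.
\end{proof}

\section{Proof of Theorems \ref{main}(ii) and \ref{maps}}

\subsection{Outline of the proof}
By Marstrand's slicing theorem \cite[Chapter 7]{Fa}, a set that meets every leaf of a $C^1$ foliation by curves in dimension $1$ has full dimension. So we may assume that $\M$ is a non-degenerate curve.

Number the conditions that must hold by $j=1,\dots,J$. Until Subsection 4.5 we fix one condition that must fail and give it the index $0$. The curve then defines a $C^1$ map
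$$
F=(f_0,\dots,f_J):I\to U\subset E^+ .
$$
For Theorem \ref{main}, all the $f_j$ equal one curve $f$, and $U$ is the diagonal copy of $\R^n$. For Theorem \ref{maps}, $U=E^+$. In both cases $U$ projects onto each $E_j^+$, and $u(F')$ has finitely many zeros for every linear form $u$ that does not vanish on $U$. After shrinking $I$, there are $0<a\le1\le b$ with
\begin{equation}\label{bilip}
a|s-s'|\le|f_j(s)-f_j(s')|\le b|s-s'|\qquad(s,s'\in I,\ 0\le j\le J).
\end{equation}

By Fact 1, we must make $\delta_0(F(s),t)$ arbitrarily small at some times, while $\delta_1,\dots,\delta_J$ stay above a fixed constant. The difficulty is that this constant must not depend on how small $\delta_0$ becomes.

We pass to a limit $L$ of the lattices $a_t\Lambda$ for which the rational hull $V$ of $U$ is invariant under the flow. Then we prove two facts.

\textbf{Fact A} says that, modulo $L$, a move along the curve can imitate any bounded displacement in $V\cap E^+$. The precision is arbitrary, and the lower bound at earlier times does not depend on it.

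\textbf{Fact B} says that a suitable displacement exists. This is where we use that $\Theta_0$ is not covered.

In Subsection 4.5 we insert these moves, at rare times, into a Cantor construction.

The subset sums in Fact A are a familiar device from recurrence theory \cite{Fu}. Magnifying two patterns until a commensurability appears is in the spirit of Schwartz's rigidity arguments \cite{Sc}.

\subsection{Subspaces}
A subspace of $E$ is \emph{rational} for a lattice $L$ if it is spanned by vectors of $L$.

\begin{lemma}\label{limit}
There are $t_\nu\to\infty$ such that $a_{t_\nu}\Lambda$ converges to a lattice $L=\bigoplus L_j$ which satisfies \eqref{rhoL}, and such that the smallest $L$-rational subspace $V$ containing $U$ is invariant under the flow.
\end{lemma}

\begin{proof}
By \eqref{rho} and Mahler's criterion, the limit points of $a_t\Lambda$ as $t\to+\infty$ form a non-empty compact invariant set. Let $\Omega$ be a minimal compact invariant subset of it. Every $L\in\Omega$ satisfies \eqref{rhoL}.

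Let $\mathcal R(L)$ be the group of linear forms that are integral on $L$ and vanish on $U$. Since $U$ is invariant, $\mathcal R(a_tL)=\{u\circ a_{-t}:u\in\mathcal R(L)\}$. Let $r$ be the least rank of $\mathcal R(L)$ for $L\in\Omega$, and fix an $L$ attaining it. If $r=0$, then $V=E$ and we are done.

Otherwise let $\Omega_H$ be the set of $L'\in\Omega$ for which $\mathcal R(L')$ contains $r$ independent forms of norm at most $H$. These sets are closed and cover $\Omega$. By Baire's theorem one of them has interior in $\Omega$. By minimality and compactness, finitely many of its translates cover $\Omega$. So $\Omega=\Omega_H$ for some $H$.

Let $\omega$ be the exterior product of a basis of $\mathcal R(L)$. Each $\mathcal R(a_tL)$ has rank exactly $r$ and contains $r$ independent forms of norm at most $H$. Hence the orbit of $\omega$ under the flow is bounded over all $t\in\R$. The flow is diagonal with positive eigenvalues, so it fixes $\omega$. Thus the span of $\mathcal R(L)$ is invariant, and so is its annihilator $V$.
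\end{proof}

Choose linear maps $g_\nu\to\mathrm{id}$, preserving each $E_j$, such that $G_\nu=g_\nu a_{t_\nu}$ maps $\Lambda$ onto $L$. Write $G_{\nu,j}$ for the restriction of $G_\nu$ to $E_j$. For $\tau$ in any fixed bounded set and all large $\nu$,
\begin{equation}\label{compare}
\tfrac12\,d_j(G_\nu x,\tau)\le\delta_j(x,t_\nu+\tau)\le2\,d_j(G_\nu x,\tau)\qquad(x\in E).
\end{equation}

Every invariant subspace $W$ splits as $W^+\oplus W^-$, where $W^\pm=W\cap E^\pm$. If $W$ is also rational, then $a_\tau$ has determinant $1$ on $W$, since otherwise Minkowski's theorem would contradict \eqref{rhoL}. We use three consequences.

\smallskip
(S1) If $W\subset E_j$ is rational and invariant, then $W^+=0$ forces $W=0$, and $W^+=E_j^+$ forces $W=E_j$.

(S2) The subspace $V$ projects onto each $E_j$. This follows from (S1).

(S3) There is a $C_0$ such that, for every $h\in\R$, each point of $V$ is within $C_0$ of $V\cap a_hL$. Indeed, these lattices in $V$ have the same covolume and no non-zero vector shorter than $\rho$.
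\smallskip

Let $Z$ be the set of $s\in I$ for which the line $\R F'(s)$ is not dense in the torus $V/(V\cap L)$. For such an $s$, Kronecker's theorem puts $F'(s)$ in a proper rational subspace of $V$. There are countably many such subspaces and none contains $U$. Hence $Z$ is countable.

Replacing $(t_\nu,L,G_\nu)$ by $(t_\nu+h,\,a_hL,\,a_hG_\nu)$, for a fixed $h$, will be called a \emph{shift}. A shift preserves everything above and does not change $V$, $Z$, $\rho$ or $C_0$. The constants $c_1$, $c_2$ and $T_*$ below are also unaffected by shifts.

\subsection{Subset sums}\mbox{}

\medskip
\noindent\textbf{Fact A.} \emph{There is a $c_1>0$ with the following property. Let $\mathcal K\subset I\setminus Z$ be compact and let $\eta>0$. Then there is a $D>0$ such that, for all $D'\ge D$, $z\in E$ and $\xi\in F'(\mathcal K)$, one can choose $y_*\in[0,e^{D'}]$ as follows. For every $v\in V^+$ with $|v|\le C_0$ there is a $y\in[0,e^{D'}]$ with}
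\begin{gather}
\mathrm{dist}\big((y-y_*)\xi-v,\,L\big)\le\eta,\label{A1}\\
d_j(z+y\xi,\tau)\ge c_1\qquad(1\le j\le J,\ -D'\le\tau\le0).\label{A2}
\end{gather}

\begin{proof}
Let $R_0$ and $c_0$ be given by Fact 3 for the constants $a,b$ of \eqref{bilip}. Fix a basis $(w_i)$ of $V^+$ such that every $v\in V^+$ with $|v|\le C_0$ has coordinates in $[-1,1]$. Put $C_1=2\sum|w_i|$ and choose $T_0>0$ with $C_1e^{-T_0}\le c_0/4$.

Take a large integer $M$, and let $v_1,\dots,v_p$ list each of the vectors $\pm w_i/M$ exactly $M$ times. Then $\sum|v_h|=C_1$, and every $v$ as above is within $\eta/2$ of a subset sum of the $v_h$.

For $h=1,\dots,p$ in turn we choose $y_h\ge0$ and $T_h>T_{h-1}$. The half-line through $\xi$ is dense in $V/(V\cap L)$, so we can take $y_h$ with
$$
y_h\xi\in v_h+\epsilon_h+L,\qquad|\epsilon_h|<\frac{\min(\eta,c_0)}{4p}\,e^{-\kappa T_{h-1}} .
$$
This condition is open in $\xi$. By compactness, $y_h$ can therefore be chosen below a bound that does not depend on $\xi\in F'(\mathcal K)$. Then choose $T_h$, also independent of $\xi$, with
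$$
b\,y_h\,e^{-T_h}\le\frac{c_0}{4p}.
$$
Put $T_{p+1}=\infty$ and $y_{p+1}=0$. Take $D>T_0+1$ so large that $\sum y_h\le e^D/2$ for all $\xi\in F'(\mathcal K)$.

Apply Fact 3 with $\tau_0=\log2-D'$. If $\tau_k<-T_0$, let $i$ be the index with $-T_i\le\tau_k<-T_{i-1}$ and take $Y_k=\{z,\,z+y_i\xi\}$. For the other $k$ take $Y_k=\emptyset$. This gives $y_*\in[0,e^{D'}/2]$.

Given $v$, choose $\mathcal A\subset\{1,\dots,p\}$ with $|v-\sum_{h\in\mathcal A}v_h|\le\eta/2$, and put
$$
y=y_*+\sum_{h\in\mathcal A}y_h .
$$
Then $y\in[0,e^{D'}]$ and \eqref{A1} holds.

Fix $\tau=\tau_k<-T_0$ and its index $i$. At this time only the term $y_i$ matters. Indeed, for $h<i$ we have $\tau<-T_h$, so
$$
|a_\tau y_h\xi|\le\frac{c_0}{4p}.
$$
For $h>i$ we have $\tau\ge-T_{h-1}$, so
$$
|a_\tau(v_h+\epsilon_h)|\le e^{-T_0}|v_h|+\frac{c_0}{4p}.
$$
Hence, modulo $a_\tau L$, the point $a_\tau(z+y\xi)$ is within $c_0/2$ of a point of $a_\tau(Y_k+y_*\xi)$. It follows that $d_j(z+y\xi,\tau)\ge c_0/2$.

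Every time in $[-D',0]$ is within $T_0+\log R_0$ of such a $\tau_k$. By \eqref{lip}, inequality \eqref{A2} holds with $c_1=\frac12c_0(R_0e^{T_0})^{-\kappa}$. This constant does not depend on $\eta$ or $\mathcal K$.
\end{proof}

\subsection{Choice of the displacement}
Let $W=\{v\in V:v_0=0\}$, which is rational and invariant. Call an index $j\ge1$ \emph{free} if the projection of $W$ to $E_j$ is non-zero, and \emph{tied} otherwise. By (S1), $W^+$ has a non-zero projection to $E_j$ for each free $j$. So we can fix $w\in W^+$ with $w_j\ne0$ for all free $j$.

In Theorem \ref{maps} we have $V=E$ by (S1), and all indices are free. In that case put $l_\nu=0$. The discussion of tied indices that follows concerns Theorem \ref{main} only, and we identify $U$ with $\R^n$.

Let $j$ be tied. By (S2), the projection of $V$ to $E_0\oplus E_j$ is the graph of a surjective linear map $A_j:E_0\to E_j$. This map commutes with the flow and is the identity on $\R^n$. Since the graph is rational, there is a positive integer $N$ with
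$$
NA_jL_0\subset L_j\qquad\text{for all tied }j.
$$
The kernel of $A_j$ is zero by (S1). Hence $m_j=m_0$, and $A_j$ preserves the $\R^n$-component of every vector. Define $Q_{\nu,j}:\R^n\to E_j$ by
$$
Q_{\nu,j}\,x=N(G_{\nu,j}\,x-A_jG_{\nu,0}\,x).
$$
Since $\Z^n$ lies in $\Lambda_0$ and in $\Lambda_j$, and $g_\nu\to\mathrm{id}$, we have
\begin{equation}\label{Q}
Q_{\nu,j}\Z^n\subset L_j,\qquad|Q_{\nu,j}|=o(e^{t_\nu}).
\end{equation}
Pass to a subsequence along which each tied $j$ has either $Q_{\nu,j}=0$ for all $\nu$, or $Q_{\nu,j}\neq0$ for all $\nu$. Call $j$ \emph{exact} in the first case and \emph{inexact} in the second. A shift leaves $w$, $A_j$ and $N$ unchanged and replaces $Q_{\nu,j}$ by $a_hQ_{\nu,j}$.

As $\Theta_0$ is not covered, there is a $\lambda=(\gamma,q)\in\Lambda_0$ such that $\gamma\notin\Gamma_{\Theta_j}$ for every $j\geq1$ with $m_j=m_0$. Put $l_\nu=G_{\nu,0}\lambda\in L_0$.

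\begin{lemma}\label{exact}
If $j$ is exact and $\nu$ is large, then $d_j(A_jl_\nu,\tau)\ge\rho/N$ for all $\tau\in\R$.
\end{lemma}

\begin{proof}
Put $A'_\nu=G_{\nu,j}^{-1}A_jG_{\nu,0}$, so that $NA'_\nu\Lambda_0\subset\Lambda_j$. Exactness says that $A'_\nu$ is the identity on $\R^n$. Thus $A'_\nu(x,y)=(x+B_\nu y,\,P_\nu y)$ for some matrices $B_\nu$ and $P_\nu$.

Since $g_\nu\to\mathrm{id}$, we have $a_{t_\nu}A'_\nu a_{-t_\nu}\to A_j$. This conjugation fixes $P_\nu$ and multiplies $B_\nu$ by a factor greater than $1$. As $A_j$ is block diagonal, $A'_\nu\to A_j$. The maps sending $N\Lambda_0$ into $\Lambda_j$ form a discrete set, so $A'_\nu=A_j$ for large $\nu$.

The $\R^n$-component of $A_j\lambda$ is $\gamma\notin\Gamma_{\Theta_j}$, so $A_j\lambda\notin\Lambda_j$. Therefore
$$
A_jl_\nu=G_{\nu,j}A_j\lambda\in N^{-1}L_j\setminus L_j,
$$
and \eqref{rhoL} gives the claim.
\end{proof}

\noindent\textbf{Fact B.} \emph{For each $\beta>0$ there are $c_2>0$ and $T_*$ with the following property. Let $T\ge T_*$ be an integer, let $\nu$ be large, and let $x\in U$ satisfy}
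\begin{equation}\label{hyp}
d_j(Q_{\nu,j}x,\tau)\ge\beta\qquad(j\text{ inexact},\ \tau=0,1,\dots,2T).
\end{equation}
\emph{Then there is a $v\in V^+$ with $|v|\le C_0$ such that}
\begin{gather*}
d_0(G_\nu x+v,T)\le C_0e^{-\mu T},\\
d_j(G_\nu x+v,\tau)\ge c_2\qquad(1\le j\le J,\ 0\le\tau\le2T).
\end{gather*}

\begin{proof}
By (S2) there is a $z\in G_\nu x+V$ with $z_0=l_\nu$. For each tied $j$, every such $z$ has
$$
z_j=N^{-1}Q_{\nu,j}x+A_jl_\nu .
$$
If $j$ is exact, Lemma \ref{exact} bounds $d_j(z,\tau)$ from below. If $j$ is inexact, then $Nz_j\in Q_{\nu,j}x+L_j$, and \eqref{hyp} gives $d_j(z,\tau)\ge\beta/N$ for $\tau=0,\dots,2T$.

Adding a multiple of $w$ to $z$ changes neither $z_0$ nor the tied components. By Fact 3 with $\xi=w$ and $\tau_0=0$, together with \eqref{lip}, we can choose this multiple so that $d_j(z,\tau)$ is bounded below for all free $j$ and all $\tau\ge0$. Altogether
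$$
d_j(z,\tau)\ge c\qquad(1\le j\le J,\ 0\le\tau\le2T),
$$
where $c>0$ does not depend on $T$, $\nu$ or $x$.

By (S3) we can write $z-G_\nu x\in v+v^-+L$, where $v\in V^+$, $v^-\in V^-$ and $|v|,|v^-|\le C_0$. For $\tau\ge0$ and $0\le j\le J$ it follows that
$$
|d_j(G_\nu x+v,\tau)-d_j(z,\tau)|\le C_0e^{-\mu\tau}.
$$
Since $z_0\in L_0$, this gives the first inequality. Choose $T_*>0$ with $C_0e^{-\mu T_*}\le c/2$. For $j\ge1$ we get $d_j(G_\nu x+v,\tau)\ge c/2$ on $[T_*,2T]$. By \eqref{lip}, the second inequality holds with $c_2=\frac12ce^{-\kappa T_*}$.
\end{proof}

Condition \eqref{hyp} will be imposed during the Cantor construction, and this needs some preparation. Let $j$ be inexact, and let $Q_{\nu,j}^\pm$ be the components of $Q_{\nu,j}$ in $E_j^\pm$. Both are non-zero by \eqref{Q} and \eqref{rhoL}, and
\begin{equation}\label{normQ}
|a_\tau Q_{\nu,j}|=\max\big(e^\tau|Q_{\nu,j}^+|,\ e^{-\mu_j\tau}|Q_{\nu,j}^-|\big).
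\end{equation}
By \eqref{Q}, the maps $Q_{\nu,j}$ lie in a discrete set. Pass to a subsequence along which, for each inexact $j$, either $Q_{\nu,j}$ is constant or $|Q_{\nu,j}|\to\infty$.

We may also assume that the maps $Q^\pm_{\nu,j}/|Q^\pm_{\nu,j}|$ converge. Each limit is non-zero, so it annihilates $f'(s)$ for only finitely many $s$. Shrink $I$ around a point that is none of these, and decrease $a$. Then, for all large $\nu$, all $\tau$ and all $s,s'\in I$,
\begin{equation}\label{bilipQ}
a|s-s'|\le\frac{|a_\tau Q_{\nu,j}(f(s)-f(s'))|}{|a_\tau Q_{\nu,j}|}\le b|s-s'|.
\end{equation}

\subsection{The Cantor set}
Carry out the preparations above for each of the finitely many conditions that must fail. We may use the same $I$, $a$ and $b$ for all of them. Each has its own data $L,V,t_\nu,\dots$, and we take constants that are valid for all.

Let $R$ be a large integer. An interval \emph{of level $k$} has length $R^{-k}$, and its \emph{children} are its $R$ equal closed parts. We start from one subinterval of $I$ of non-negative level. Let $c_2$ and $T_*$ be given by Fact B for $\beta=a/R^2$, and put
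$$
c_3=\tfrac14\min(1,c_1,c_2).
$$

The construction runs in stages, indexed by the integers $T\ge T_*$. Each stage treats one condition that must fail, and these conditions are taken cyclically. Stage $T$ starts from a finite family of intervals of some level $k_0$.

\medskip
\noindent\emph{Parameters.} Let $\zeta_0,\zeta_1,\dots$ be a sequence containing $Z$, and put
$$
\mathcal K=\{s\in I:\ |s-\zeta_i|\ge R^{-k_0-i-1}\text{ for all }i\ge0\}.
$$
This set is compact and disjoint from $Z$. Next make a shift so that, for all large $\nu$,
\begin{equation}\label{low}
|a_\tau Q_{\nu,j}|\ge R^{k_0}\qquad(j\text{ inexact},\ 0\le\tau\le2T).
\end{equation}
This is automatic when $|Q_{\nu,j}|\to\infty$. When $Q_{\nu,j}$ is constant, a large positive shift achieves it by \eqref{normQ}.

Let $D$ be given by Fact A for $\mathcal K$ and $\eta=c_3e^{-2T}$. Only now do we choose $\nu$, large in terms of everything fixed so far. Put
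$$
k^-=\Big\lfloor\frac{t_\nu-D}{\log R}\Big\rfloor,\qquad D'=t_\nu-k^-\log R\in[D,\,D+\log R).
$$
We may assume that $k^->k_0$ and, by \eqref{Q}, that
\begin{equation}\label{high}
|a_\tau Q_{\nu,j}|\le R^{k^--1}\qquad(j\text{ inexact},\ 0\le\tau\le2T).
\end{equation}

\medskip
\noindent\emph{Ordinary steps.} Let $k_0\le k<k^-$. From each interval of level $k$, discard the children that contain a point $s$ of one of the following kinds:

\smallskip
(a) $\delta_j(F(s),k\log R)<a/R$ for some $j\ge1$;

(b) $|s-\zeta_{k-k_0}|<R^{-k-1}$;

(c) $d_j(Q_{\nu,j}f(s),\tau)<a/R^2$ for some inexact $j$ and some integer $\tau\in[0,2T]$ with $R^{k-1}<|a_\tau Q_{\nu,j}|\le R^k$.
\smallskip

By Fact 2 and \eqref{bilip}, rule (a) discards $O(1)$ children. So does rule (b). By \eqref{normQ}, rule (c) involves $O(\log R)$ pairs $(j,\tau)$. Each pair discards $O(1)$ children, by \eqref{bilipQ} and Fact 2 with $\alpha=a/R$. The implied constants do not depend on $R$ or on the stage. So we can always keep exactly
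$$
R'=R-\lceil C'\log R\rceil
$$
children, for a fixed $C'$.

Let $B$ be a surviving interval of level $k^-$. By (c), \eqref{low} and \eqref{high}, condition \eqref{hyp} holds for $x=F(s)$ and every $s\in B$. Moreover $B$ meets $\mathcal K$, because continuing with rule (b) alone leaves a nested sequence of intervals in $B$.

\medskip
\noindent\emph{The special step.} Parametrize such a $B$ by $s(y)=s_1+ye^{-t_\nu}$, where $0\le y\le e^{D'}$. Choose $s_0\in B\cap\mathcal K$, and put $\xi=F'(s_0)$ and $z=G_\nu F(s_1)$. Since $F'$ is uniformly continuous and $g_\nu\to\mathrm{id}$,
\begin{equation}\label{lin}
G_\nu F(s(y))=z+y\xi+o(1)\qquad(\nu\to\infty),
\end{equation}
uniformly in $B$ and $y$.

Take $y_*$ from Fact A. Fact B, applied to $x=F(s(y_*))$, gives a displacement $v$. For this $v$, Fact A gives a $y$, and we put $s=s(y)$. By \eqref{A1} and \eqref{lin}, the point $G_\nu F(s)$ is within $2\eta$ of $G_\nu x+v+L$.

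For $j\ge1$ we therefore have $d_j(G_\nu F(s),\tau)\ge2c_3$ on $[-D',2T]$. For $\tau\le0$ this comes from \eqref{A2} and \eqref{lin}. For $\tau\ge0$ it comes from Fact B and the choice of $\eta$. Fact B also gives $d_0(G_\nu F(s),T)\le C_0e^{-\mu T}+2c_3e^{-T}$. By \eqref{compare},
\begin{gather*}
\delta_j(F(s),t)\ge c_3\qquad(j\ge1,\ k^-\log R\le t\le t_\nu+2T),\\
\delta_0(F(s),t_\nu+T)\le2C_0e^{-\mu T}+e^{-T}.
\end{gather*}

Let $k^+$ be the least integer with $bR^{-k^+}e^{t_\nu+2T}\le c_3/2$. Replace $B$ by a single descendant of level $k^+$ that contains $s$. By \eqref{lip} and \eqref{bilip}, every point $s'$ of this descendant satisfies
\begin{gather}
\delta_j(F(s'),t)\ge c_3/2\qquad(j\ge1,\ k^-\log R\le t\le t_\nu+2T),\label{good}\\
\delta_0(F(s'),t_\nu+T)\le2C_0e^{-\mu T}+2e^{-T}.\label{small}
\end{gather}
The next stage starts from these intervals of level $k^+$.

Call the levels $k^-\le k<k^+$ \emph{special}. Their number is bounded independently of $\nu$. So our last requirement on $\nu$ is that the special levels of all stages up to the present one number at most $k^-/T$.

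\medskip
\noindent\emph{Conclusion.} Let $\mathcal E$ be the limit set and let $s\in\mathcal E$. For $j\ge1$, rule (a) bounds $\delta_j(F(s),t)$ from below at the time $t=k\log R$ of each ordinary level. Inequality \eqref{good} does so during each special step. The gap between $t_\nu+2T$ and the next ordinary time $k^+\log R$ is at most $\log(2bR/c_3)$. Hence, by \eqref{lip},
$$
\inf_{t\ge0}\delta_j(F(s),t)>0\qquad(1\le j\le J).
$$
On the other hand, each condition that must fail is treated at arbitrarily large $T$. So \eqref{small} gives $\inf_{t\ge0}\delta_0(F(s),t)=0$ for each of them. By Fact 1, every $s\in\mathcal E$ has the prescribed pattern, apart from the finitely many at which some $f_j(s)$ is integral.

Give equal mass to the intervals of each level. The special levels have density zero, so an interval of level $k$ has mass $(R')^{-k+o(k)}$. The mass distribution principle \cite[Chapter 4]{Fa} yields
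$$
\dim\mathcal E\ge\frac{\log R'}{\log R},
$$
which tends to $1$ as $R\to\infty$. The parametrization of the curve is bi-Lipschitz on $I$, so Theorems \ref{main}(ii) and \ref{maps} follow. \qed

\end{document}
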